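\documentclass[10pt,a4paper]{article}
\usepackage{latexsym,amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}

\newcommand{\pf}{{\it Proof:\quad}}
\newcommand{\dne}{\hfill $\Box$\vspace{0.3cm}}
\newcommand{\Sn}{{\rm Sym}_{n}}
\newcommand{\wt}{{\rm wt}}

\begin{document}

\title{Hamming Errors and the Reconstruction \\ of Permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An unknown permutation is observed several times, and each observation may be wrong in up to $r$ positions. The number of distinct observations needed to identify it exceeds by one the largest intersection of two Hamming balls of radius $r$ in the symmetric group. Wang, Fu and Konstantinova conjectured that for $n\geq r\geq 5$ this intersection is largest when the centres differ by a transposition. This was known for $r\leq 7$, and for $n$ large in terms of $r$.

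\medskip
In this paper we prove the conjecture for all parameters, and we show that for $n>r$ only transpositions attain the maximum. More generally, for $n\geq 5$ and $r\geq 3$ the largest intersection of two balls does not increase with the distance $s$ between their centres. For $3\leq s\leq 2r-3$ and large $n$ we determine the unique extremal conjugacy class. This gives the number of observations needed for permutation codes of minimum distance $s$.
\end{abstract}

\section{Introduction: Efficient Reconstruction in the \\ Symmetric Group}

Levenshtein~\cite{lev} asked how many distinct erroneous copies of a message are needed to recover it. Suppose that the messages form a metric space and that every copy lies within distance $r$ of the original. A set of copies is ambiguous precisely when it lies in two balls of radius $r$ with different centres. So one has to find the largest intersection of two such balls.

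For Hamming spaces and Johnson spaces the problem is solved in~\cite{lev}. In these spaces the size of an intersection depends only on the distance between the centres. This fails for permutations. Levenshtein and Siemons~\cite{ls} treated the Cayley graph on $\Sn$ generated by all transpositions, where the size depends on a cycle type. They showed that for large $n$ the maximum occurs when the centres differ by a $3$-cycle. In particular, the nearest centres need not give the largest intersection.

\bigskip
Here we consider the {\it Hamming distance}
$$d(x,y)=|\{\,i\in\{1..n\}\,:\,x(i)\neq y(i)\,\}|$$
on $\Sn$. This is the metric of permutation codes, which are used for instance in power-line communication~\cite{ccd}. It never takes the value $1$, and so it is not the path metric of a graph. Let $B_r(x)$ be the ball of radius $r$ about $x$, and for $2\leq s\leq n$ put
$$N_s(n,r)=\max_{d(x,y)=s}|B_r(x)\cap B_r(y)|,\qquad N(n,r)=\max_{2\leq s\leq n}N_s(n,r).$$
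Thus any $N(n,r)+1$ elements of $B_r(x)$ identify $x$. If $x$ is known to lie in a code of minimum distance $s$, then in the worst case one needs $\max_{s'\geq s}N_{s'}(n,r)+1$ elements.

Wang and Konstantinova~\cite{wk} solved the case $s=2r$ and gave a lower bound for $s=2r-1$. Wang, Fu and Konstantinova~\cite{wfk} evaluated $N_s(n,r)$ for $s\leq 4$, found $N(n,r)$ for $r\leq 4$, and conjectured that
\begin{equation}\label{conj}
N(n,r)=N_2(n,r)\qquad\mbox{for all\quad} n\geq r\geq 5.
\end{equation}
They proved this when $n$ is sufficiently large in terms of $r$. Recently Abdollahi et al.~\cite{abd} proved~(\ref{conj}) for $r=5,6,7$ with the help of a computer, and verified it for a finite range of $n$ when $8\leq r\leq 14$.

\bigskip
Our main result is Theorem~\ref{mono}. It states that
$$N_2(n,r)\geq N_3(n,r)\geq\cdots\geq N_n(n,r)$$
whenever $n\geq 5$ and $r\geq 3$. This proves~(\ref{conj}). It also shows that $N_s(n,r)+1$ is the exact number of copies needed in the worst case for codes of minimum distance $s$. Let $D_k$ be the number of derangements of $k$ letters. In Theorem~\ref{value} we deduce that for $n\geq 5$ and $3\leq r<n$
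\begin{equation}\label{formula}
N(n,r)=\sum_{i=0}^{r-1}\binom ni D_i+\binom{n-2}{r-2}D_r-\binom{n-2}{r-1}D_{r-1},
\end{equation}
and that the maximum occurs only for transpositions. Proposition~\ref{alg} gives a reconstruction algorithm.

Theorem~\ref{asym} identifies the conjugacy class which attains $N_s(n,r)$ when $3\leq s\leq 2r-3$ and $n$ is large. In the remaining cases $s\geq 2r-2$ the intersections do not depend on $n$. We do not determine the extremal class for $s=2r-1$ and $s=2r-2$, nor for general $s$ when $n$ is small.

\medskip
Some steps follow~\cite{ls}. There the problem is reduced to conjugacy classes, and intersections are counted by means of the rule that a transposition either splits a cycle or joins two cycles. For large $n$ they are then ordered by their growth in $n$. We order them likewise in Section 5, and we apply the splitting rule to the centre of a ball. When a single letter is split off a cycle of the centre, the intersection changes by one coefficient of a polynomial in two variables. A count which resembles the joining rule then shows that this coefficient is non-negative, with no need for $n$ to be large.

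Sections 2 and 3 introduce these polynomials. Their factorization over cycles goes back to Touchard's work~\cite{tou} on permutations discordant with two given ones, see also Chapters 7 and 8 in~\cite{rio}. Section 4 compares neighbouring cycle types, and Section 5 evaluates the intersections.

\section{Errors in Permutations}

We compose permutations as maps, $(xy)(i)=x(y(i))$, and $e$ denotes the identity. The Hamming distance is invariant under multiplication on both sides. Hence $|B_r(x)\cap B_r(y)|=I(x^{-1}y)$, where
$$I(y):=|B_r(e)\cap B_r(y)|,$$
and $I(y)$ depends only on $n$, $r$ and the cycle type of $y$. The number $N_s(n,r)$ is the maximum of $I(y)$ over all $y$ which move exactly $s$ letters. We recall that $D_0=1$, $D_1=0$ and $D_k=(k-1)(D_{k-1}+D_{k-2})$ for $k\geq 2$.

Let $y$ be a permutation of any finite set $\Omega$, and let $X$, $Y$ be indeterminates. For $i,j\in\Omega$ let $w(i,j)$ be the monomial which has a factor $X$ if $j=i$ and a factor $Y$ if $j=y(i)$. So $w(i,j)$ is one of $1$, $X$, $Y$, $XY$. The {\it weight} of a permutation $z$ of $\Omega$ is $\wt(z)=\prod_i w(i,z(i))$. It equals $X^aY^b$ when $z$ agrees with $e$ at $a$ letters and with $y$ at $b$ letters. We set
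$$P_y=\sum_z\wt(z)\qquad\mbox{and}\qquad Q_y=\sum_z\sum_{i\in\Omega}\frac{\wt(z)}{w(i,z(i))}\,.$$
If $\Omega$ is empty then $P_y=1$ and $Q_y=0$. Table 1 lists these polynomials when $y$ is a single cycle of length $|\Omega|\leq 3$.

\begin{center}
\begin{tabular}{|c||c|c|}
\hline
$|\Omega|$ & $P_y$ & $Q_y$\\
\hline\hline
1 & $XY$ & $1$\\ \hline
2 & $X^2+Y^2$ & $2(X+Y)$\\ \hline
3 & $X^3+Y^3+3XY+1$ & $3(X^2+Y^2+XY+X+Y+1)$\\ \hline
\end{tabular}\\
\vspace{0.3cm}
{\sc Table 1}
\end{center}

Throughout we put $u=X-1$ and $v=Y-1$. We write $F\succeq F'$ if all coefficients of $F-F'$, as a polynomial in $X$ and $Y$, are non-negative.

\begin{lemma}\label{coef}
Let $y,y'\in\Sn$ and $r<n$. Suppose that $P_{y'}-P_y=uv\,G$ for a polynomial $G$. Then $I(y')-I(y)$ is the coefficient of $(XY)^{n-r-1}$ in $G$.
\end{lemma}

\pf The number $I(y)$ is the sum of the coefficients of $X^aY^b$ in $P_y$ over all $a,b\geq n-r$. For the polynomial $(X^{i+1}-X^i)(Y^{j+1}-Y^j)$ this sum is $1$ if $i=j=n-r-1$, and it is $0$ otherwise. The result follows by linearity. \dne

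The next lemma resembles the joining of cycles.

\begin{lemma}\label{join}
Let $\Omega$ be the disjoint union of $y$-invariant sets $\Omega_1$ and $\Omega_2$, and let $y_1$, $y_2$ be the restrictions of $y$. Then
$$P_y\succeq P_{y_1}P_{y_2}+Q_{y_1}Q_{y_2},$$
with equality if $|\Omega_1|=1$.
\end{lemma}

\pf The permutations which preserve $\Omega_1$ contribute $P_{y_1}P_{y_2}$. Suppose that $z$ maps exactly one letter $i_1\in\Omega_1$ into $\Omega_2$. Then it maps exactly one letter $i_2\in\Omega_2$ into $\Omega_1$, and $z=z_1z_2\cdot(i_1,i_2)$ for unique permutations $z_k$ of $\Omega_k$. Conversely, every choice of $z_1,i_1,z_2,i_2$ gives such a $z$. Since $w(i_1,z(i_1))=w(i_2,z(i_2))=1$ we have
$$\wt(z)=\frac{\wt(z_1)}{w(i_1,z_1(i_1))}\cdot\frac{\wt(z_2)}{w(i_2,z_2(i_2))}\,.$$
So these permutations contribute $Q_{y_1}Q_{y_2}$. If $|\Omega_1|=1$ there are no others. \dne

\begin{lemma}\label{absorb}
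Let $y$ be a permutation of $m$ letters.

(i) If $m\geq 1$ then $(1+X)(1+Y)Q_y\succeq P_y$.

(ii) All coefficients of $(1+X+Y)Q_y-P_y$ are non-negative, except possibly that of $(XY)^m$.
\end{lemma}

\pf The term of $Q_y$ belonging to a pair $(z,i)$ becomes $\wt(z)$ when it is multiplied by $w(i,z(i))$. For (i) choose any letter $i$ for each $z$, and note that $w(i,z(i))$ is a term of $(1+X)(1+Y)$. For (ii) choose $i$ so that $w(i,z(i))\neq XY$. This is possible unless $\wt(z)=(XY)^m$. \dne

\section{A Product Formula for Cycles}

Let $t$ be a further indeterminate. Let $L:\mathbb{Z}[X,Y,t]\to\mathbb{Z}[X,Y]$ be the $\mathbb{Z}[X,Y]$-linear map with $L(t^k)=k!$ for all $k\geq 0$. Define
$$M=\begin{pmatrix}t+u&v\\ t&v\end{pmatrix},\qquad p_\ell={\rm trace}\,M^\ell,\qquad q=t+XY-1.$$
Then $p_1=t+u+v$ and $q=p_1+uv$. As $\det M=uv$ we have $p_2=p_1^2-2uv$ and
\begin{equation}\label{rec}
p_\ell=p_1p_{\ell-1}-uv\,p_{\ell-2}\quad(\ell\geq 2),\qquad p_2^2=p_4+2u^2v^2.
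\end{equation}
The following is a weighted form of the classical rook polynomial formula. We include its short proof.

\begin{lemma}\label{product}
If $y$ has cycle type $1^{h_1}2^{h_2}\ldots n^{h_n}$ then
$$P_y=L\big(q^{h_1}p_2^{h_2}\cdots p_n^{h_n}\big).$$
\end{lemma}

\pf Write $w(i,j)=1+c(i,j)$. If $y$ fixes $i$ then $c(i,i)=XY-1$. If $y$ moves $i$ then $c(i,i)=u$ and $c(i,y(i))=v$. All other $c(i,j)$ vanish. Expanding the weights gives
$$P_y=L\Big(\sum_K t^{\,n-|K|}\prod_{(i,j)\in K}c(i,j)\Big),$$
where $K$ runs over all partial injections, regarded as sets of pairs. Indeed, each $K$ extends to $(n-|K|)!$ permutations.

The sum factorizes over the cycles of $y$, and a fixed letter contributes $q$. In a cycle of length $\ell\geq 2$ each letter $i$ chooses one of $t$, $u$, $v$, according as $K$ leaves $i$ out, contains $(i,i)$, or contains $(i,y(i))$. The only restriction is that $y(i)$ cannot choose $u$ when $i$ chooses $v$. Distinguish the two states `not $v$' and `$v$'. Then $M$ is the transfer matrix from $i$ to $y(i)$, and the cycle contributes $p_\ell$. \dne

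\begin{lemma}\label{ident}
We have
\begin{eqnarray}
q\,p_{\ell-1}-p_\ell&=&uv\,(p_{\ell-1}+p_{\ell-2})\qquad(\ell\geq 3),\label{idA}\\
q\,p_3-p_2^2&=&uv\,(p_3+p_2-2uv),\label{idB}\\
q^2-p_2&=&uv\,(2t+XY+X+Y-1).\label{idC}
\end{eqnarray}
\end{lemma}

\pf Equation (\ref{idA}) follows from $q=p_1+uv$ and the recurrence in (\ref{rec}). For (\ref{idB}) take $\ell=4$ and use the second relation in (\ref{rec}). Finally, $q^2-p_2=uv(2p_1+uv+2)$, which is (\ref{idC}). \dne

\section{Splitting a letter off a cycle}

We now compare two centres $y$ and $y'$, where $y'$ moves one letter fewer than $y$. In both propositions $\bar y$ is the restriction of $y$ to the letters outside the cycles being changed. We let $R$ be the product which Lemma~\ref{product} assigns to $\bar y$, and we abbreviate $P=P_{\bar y}=L(R)$ and $Q=Q_{\bar y}$.

\begin{prop}\label{shorten}
Let $3\leq r<n$. Suppose that $y'$ arises from $y\in\Sn$ by replacing a cycle of length $\ell\geq 3$ with a cycle of length $\ell-1$ and a fixed letter. Then $I(y')\geq I(y)$.
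\end{prop}

\pf By Lemma~\ref{product} and (\ref{idA}) we have $P_{y'}-P_y=uv\,G$ with
$$G=L(p_{\ell-1}R)+L(p_{\ell-2}R).$$
By Lemma~\ref{coef} it suffices to show that the coefficient of $(XY)^{n-r-1}$ in $G$ is non-negative.

If $\ell\geq 4$ then, again by Lemma~\ref{product}, the two summands are the polynomials $P_x$ of suitable permutations $x$ of $n-1$ and of $n-2$ letters. So $G\succeq 0$.

Let $\ell=3$. Lemma~\ref{join} and Table 1 give $L(p_2R)\succeq 2(X+Y)Q$ and $L(qR)=XYP+Q$. Since $p_1=q-uv$ it follows that
$$L(p_1R)=(X+Y-1)P+Q.$$
Therefore $G\succeq(1+X+Y)Q-P$. By Lemma~\ref{absorb}(ii) only the coefficient of $(XY)^{n-3}$ in $G$ can be negative, and $n-r-1\neq n-3$. \dne

\begin{prop}\label{merge}
Let $n\geq 5$ and $r<n$. Suppose that $y'$ arises from $y\in\Sn$ by replacing two cycles of length $2$ with a cycle of length $3$ and a fixed letter. Then $I(y')\geq I(y)$.
\end{prop}

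\pf By Lemma~\ref{product} and (\ref{idB}) we have $P_{y'}-P_y=uv\,G$ with
$$G=L(p_3R)+L(p_2R)-2(XY-X-Y+1)P.$$
Here $L(p_2R)\succeq 0$, while Lemma~\ref{join} and Table 1 give
$$L(p_3R)\succeq(3XY+1)P+(1+X)(1+Y)Q.$$
Hence $G\succeq(1+X)(1+Y)Q-P$. As $\bar y$ acts on $n-4\geq 1$ letters, Lemma~\ref{absorb}(i) shows that $G\succeq 0$. Now apply Lemma~\ref{coef}. \dne

\begin{theorem}\label{mono}
For $n\geq 5$ and $r\geq 3$ we have
$$N_2(n,r)\geq N_3(n,r)\geq\cdots\geq N_n(n,r).$$
In particular, {\rm(\ref{conj})} holds.
\end{theorem}

\pf If $r\geq n$ all terms equal $n!$. So let $r<n$ and $s\geq 3$, and choose $y$ moving $s$ letters with $I(y)=N_s(n,r)$. Either $y$ has a cycle of length at least $3$, or it has two cycles of length $2$. Proposition~\ref{shorten} or Proposition~\ref{merge} then provides a permutation $y'$ which moves $s-1$ letters and satisfies $I(y')\geq I(y)$. \dne

{\sc Remark:}\quad Neither hypothesis can be omitted. For $r=2$ one has $N_2(n,2)=2$ and $N_3(n,2)=3$. For $n=4$ and $r=3$ a $3$-cycle gives $I(y)=9$, while a double transposition gives $I(y)=10$.

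\section{Intersection statistics in the Hamming metric}

\subsection{The value of $N(n,r)$}

By inclusion and exclusion $L((t-1)^k)=D_k$. Since $q=(t-1)+XY$, every polynomial $F(t)$ with integer coefficients satisfies
\begin{equation}\label{fixed}
L\big(F(t)\,q^m\big)=\sum_{k=0}^m\binom mk L\big(F(t)(t-1)^k\big)\,(XY)^{m-k}.
\end{equation}
Only powers of $XY$ occur here. So if (\ref{fixed}) is multiplied by $X$, $Y$, $X^2$ or $Y^2$, the result contributes nothing to the coefficient in Lemma~\ref{coef}.

\begin{theorem}\label{value}
Let $n\geq 5$ and $3\leq r<n$. Then $N(n,r)$ is given by {\rm(\ref{formula})}. If $y\neq e$ is not a transposition then
$$I(y)\leq N(n,r)-\binom{n-3}{r-2}\big((r-2)D_{r-1}+(r-3)D_{r-2}\big)<N(n,r).$$
The first inequality is an equality when $y$ is a $3$-cycle.
\end{theorem}

\pf By Theorem~\ref{mono} we have $N(n,r)=I(\tau)$ for a transposition $\tau$. From (\ref{idC}) we get
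$$P_e-P_\tau=uv\,L\big((2(t-1)+1+XY+X+Y)\,q^{n-2}\big).$$
Lemma~\ref{coef} and (\ref{fixed}) now give
$$I(e)-I(\tau)=\binom{n-2}{r-1}(2D_r+D_{r-1})+\binom{n-2}{r}D_r.$$
As $I(e)=\sum_{i\leq r}\binom niD_i$ and $\binom nr=\binom{n-2}{r}+2\binom{n-2}{r-1}+\binom{n-2}{r-2}$, we obtain (\ref{formula}).

Next let $\gamma$ be a $3$-cycle. By (\ref{idA}) we have $P_\tau-P_\gamma=uv\,L((p_2+p_1)q^{n-3})$, where
$$p_2+p_1=(t-1)^2-(t-1)-2+(2t-1)(X+Y)+X^2+Y^2.$$
In the same way we find
$$I(\tau)-I(\gamma)=\binom{n-3}{r-2}(D_r-D_{r-1}-2D_{r-2}).$$
The last factor equals $(r-2)D_{r-1}+(r-3)D_{r-2}$, which is positive. Finally, if $y$ moves at least three letters then $I(y)\leq N_3(n,r)=I(\gamma)$ by Theorem~\ref{mono}. \dne

{\sc Remark:}\quad The values $I(\tau)$ and $I(\gamma)$ were found in~\cite{wfk}; what is new is their extremality for all $n$ and $r$. For example, (\ref{formula}) gives $N(9,8)=197864$, in agreement with the computation in~\cite{abd}.

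\medskip
The reconstruction itself can be done by adapting the bounded search of Gramm, Niedermeier and Rossmanith~\cite{gnr} for closest strings.

\begin{prop}\label{alg}
Let $2\leq r<n$, and let $A$ be a set of $N(n,r)+1$ elements of $B_r(x)$. Then $x$ can be found from $A$ in $O((r+1)^r\,n\,|A|)$ steps. For fixed $r$ this is linear in the size of the input.
\end{prop}

\pf Start with any candidate $z\in A$. If $A\subseteq B_r(z)$ then $z=x$, by the definition of $N(n,r)$. Otherwise choose $a\in A$ with $d(a,z)>r$, and choose $r+1$ letters at which $a$ and $z$ differ. For each such letter $i$ form the new candidate $z'=z\cdot(i,i')$, where $i'=z^{-1}(a(i))$.

At least one of these letters satisfies $a(i)=x(i)$. For this letter $z$ differs from $x$ at both $i$ and $i'$, while $z'(i)=x(i)$. So $d(z',x)<d(z,x)$. Hence $x$ appears within $r$ rounds. At most $2(r+1)^r$ candidates are tested, each in $O(n|A|)$ steps. \dne

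\subsection{The asymptotic behaviour of $N_s(n,r)$}

We now fix $r$ and $s\leq 2r$ and let $n$ grow. Put
$$h=\lfloor s/2\rfloor,\qquad j=r-\lceil s/2\rceil,\qquad \beta_k=\binom{k}{\lfloor k/2\rfloor}.$$
Let $y$ move exactly the letters in the set $\Omega$, where $|\Omega|=s$, and let $\ell_1,\ldots,\ell_m\geq 2$ be the lengths of its non-trivial cycles. Let $\nu_k$ be the number of subsets of these $m$ cycles with total length $k$. For odd $s$ we also define
\begin{equation}\label{defU}
U=\frac12\sum_{\varepsilon\in\{\pm1\}^m}|\varepsilon_1\ell_1+\cdots+\varepsilon_m\ell_m|\qquad\mbox{and}\qquad V=U-2h\,\nu_h.
\end{equation}

\begin{lemma}\label{lead}
For $n\geq s$ the number $I(y)$ is a polynomial in $n$ of degree at most $j$. The coefficient of $n^j$ is $\kappa(y)/j!$, where
$$\kappa(y)=\nu_hD_j\quad\mbox{if $s$ is even,}\qquad \kappa(y)=UD_{j+1}+VD_j\quad\mbox{if $s$ is odd.}$$
\end{lemma}

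\pf Suppose that $z$ moves exactly $k$ letters outside $\Omega$. Then $z\in B_r(e)\cap B_r(y)$ if and only if, within $\Omega$, it agrees with each of $e$ and $y$ at $s+k-r$ letters or more. No letter of $\Omega$ counts for both, and so $k\leq j$. Hence
$$I(y)=\sum_{k=0}^{j}\binom{n-s}{k}c_k$$
with numbers $c_k$ independent of $n$. To find $c_j$ we fix a set $J$ of $j$ letters outside $\Omega$. We count the permutations of $\Omega\cup J$ which move all of $J$ and agree with each of $e$ and $y$ at $h$ or more letters of $\Omega$.

Suppose that $z$ agrees with $e$ or with $y$ at every letter of $\Omega$. Then $z(i)=y(i)$ forces $z(y(i))=y^2(i)$. So on each cycle of $y$ either $z=e$ or $z=y$. For $s=2h$ this gives $c_j=\nu_hD_j$.

Now let $s=2h+1$. By a {\it pattern} we mean an injection defined on $2h$ letters of $\Omega$ which agrees with $e$ at $h$ letters and with $y$ at the other $h$. Let $U'$ be the number of patterns. Let $V'$ be the number of permutations of $\Omega$ which agree with each of $e$ and $y$ at least $h$ times. The permutations $z$ which preserve $\Omega$ contribute $V'D_j$. Every other $z$ maps exactly one letter of $\Omega$ into $J$ and restricts to a pattern, and each pattern has $D_{j+1}$ such extensions. So $c_j=U'D_{j+1}+V'D_j$.

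Each pattern extends uniquely to a permutation of $\Omega$. Let $V_0$ be the number of permutations of $\Omega$ with exactly $h$ agreements of each kind. Each of these arises from one pattern. The other permutations counted by $V'$ number $\nu_h+\nu_{h+1}=2\nu_h$, and each arises from $h+1$ patterns. Therefore
\begin{equation}\label{UV}
U'=V_0+2(h+1)\nu_h\qquad\mbox{and}\qquad V'=V_0+2\nu_h=U'-2h\,\nu_h.
\end{equation}

It remains to show that $U'=U$. Mark the agreements with $e$ by $u$ and those with $y$ by $v$, as in the proof of Lemma~\ref{product}. A cycle of length $\ell$ which does not contain the omitted letter contributes $u^\ell+v^\ell$. In the cycle which contains it there are $\ell$ choices for this letter. It is followed along the cycle by a run of $u$'s and then a run of $v$'s, and so this cycle contributes $\ell(u^\ell-v^\ell)/(u-v)$. Thus $U'$ is the coefficient $f_h$ in the polynomial $F=\sum_a f_au^av^{2h-a}$ given by
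$$(u-v)F=\sum_{i=1}^m\ell_i(u^{\ell_i}-v^{\ell_i})\prod_{i'\neq i}(u^{\ell_{i'}}+v^{\ell_{i'}})=\sum_k(2k-s)\,\nu_k\,u^kv^{s-k}.$$
Hence $f_{k-1}-f_k=(2k-s)\nu_k$. Summing over $k>h$ and using $\nu_k=\nu_{s-k}$ gives $f_h=\frac12\sum_k|2k-s|\,\nu_k=U$. \dne

For $s=2r$ and $s=2r-1$ we have $j=0$. For $s=2r-2$ we have $j=1$ and $\kappa(y)=0$. In these cases $I(y)$ is therefore independent of $n$. The other cases are covered by the next theorem. In Table 2 the fixed letters are omitted from the cycle types.

\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l||c|c|}
\hline
 & cycle type & $\kappa$\\
\hline\hline
$s=2h$, \ $h$ even & $2^h$ & $\beta_hD_j$\\ \hline
$s=2h$, \ $h$ odd & $2^{h-3}\,3^2$ & $2\beta_{h-3}D_j$\\ \hline
$s=2h+1$, \ $h$ even & $2^{h-1}\,3^1$ & $\beta_{h-1}\big((2h+2)D_{j+1}+2D_j\big)$\\ \hline
$s=2h+1$, \ $h$ odd & $2^{h-1}\,3^1$ & $\beta_{h-1}\big((2h+1)D_{j+1}+\frac{5h+1}{h+1}D_j\big)$\\ \hline\hline
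exception: $s=r=5$ & $5^1$ & $15$\\ \hline
\end{tabular}\\
\vspace{0.3cm}
{\sc Table 2}
\end{center}

\begin{theorem}\label{asym}
Let $3\leq s\leq 2r-3$, and let $n$ be sufficiently large. Among the permutations $y$ which move at least $s$ letters, $I(y)$ is largest precisely on the conjugacy class shown in Table 2. With $\kappa$ as in that table,
$$N_s(n,r)=\frac{\kappa}{j!}\,n^j+O(n^{j-1}).$$
\end{theorem}

\pf We first show that, among permutations moving exactly $s$ letters, the listed type is the only one which maximizes $\kappa(y)$. There are finitely many types, so by Lemma~\ref{lead} it is then the only one which attains $N_s(n,r)$ for large $n$.

(i) Let $s=2h$. Then $j\geq 2$, so $D_j>0$, and we have to maximize $\nu_h$. This is the count which also governs the case $s=2r$ treated in~\cite{wk}. The subsets counted by $\nu_h$ form an antichain. By Sperner's theorem an antichain of subsets of an $m$-set has at most $\beta_m$ members, so $\nu_h\leq\beta_m$.

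If $h$ is even, the type $2^h$ has $\nu_h=\beta_h$. Every other type has $m\leq h-1$, and so $\nu_h\leq\beta_{h-1}<\beta_h$. If $h$ is odd, the types with $m\geq h-1$ are $2^h$, $2^{h-2}4^1$ and $2^{h-3}3^2$. The first two have $\nu_h=0$, and the third has $\nu_h=2\beta_{h-3}$. Every other type has
$$\nu_h\leq\beta_{h-2}=\frac{2(h-2)}{h-1}\,\beta_{h-3}<2\beta_{h-3}.$$

(ii) Let $s=2h+1$. Then $j\geq 1$. For $1\leq k\leq h$ let $y_k$ have type $2^{h-k}(2k+1)^1$, and let $U_k$, $V_k$ be its numbers (\ref{defU}). For $y_k$ we have
$$\nu_h=\nu_{h+1}=\binom{h-k}{\lceil h/2\rceil}\qquad\mbox{and}\qquad V_0=(2k+1)\sum_{a=1}^{2k-1}\binom{h-k}{(h-a)/2},$$
where a binomial coefficient with non-integral lower entry is zero. The first formula holds because a subset of even total length contains only $2$-cycles. The second holds because a pattern is counted by $V_0$ exactly when both runs in the cycle of the omitted letter are non-empty. From (\ref{UV}) we now obtain
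$$\renewcommand{\arraystretch}{1.5}
\begin{array}{l|c|c|c}
 & U_1/\beta_{h-1} & V_1/\beta_{h-1} & U_2/\beta_{h-1}\\ \hline
h\mbox{ odd} & 2h+1 & \frac{5h+1}{h+1} & h+2\\
h\mbox{ even} & 2h+2 & 2 & \frac{2h^2+3h-4}{2(h-1)}
\end{array}$$
where the last column requires $h\geq 2$. This gives the values of $\kappa(y_1)$ in Table 2.

For $h=1$ there is no other type. For $h=2$ the only other type is the $5$-cycle, with $U=V=5$. Here $\kappa(y_1)-\kappa(y_2)=D_{j+1}-3D_j$. This is $-1$ for $j=2$, that is for $r=5$, and it is positive for all other $j\geq 1$.

Let $h\geq 3$, and let $y$ be of any type other than that of $y_1$. Then $m\leq h-1$. The expression $U$ in (\ref{defU}) is a symmetric convex function of $(\ell_1,\ldots,\ell_m)$. On the simplex given by $\ell_i\geq 2$ and $\sum\ell_i=s$ it is largest at a vertex. Hence $U\leq U_k$ with $k=h-m+1\geq 2$. Splitting one $\ell_i$ into two parts keeps all terms of the sum in (\ref{defU}) and adds further ones. So $U_k\leq U_{k-1}$, and therefore $V\leq U\leq U_2$.

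For $h\geq 3$ the values above satisfy
$$U_2<U_1\qquad\mbox{and}\qquad 3U_2<(4h+6)\beta_{h-1}\leq 2U_1+V_1.$$
Thus $(1+\rho)U_2<U_1+\rho V_1$ holds for $\rho=0$ and for $\rho=\frac12$, and hence for all $\rho$ in between. Since $0\leq D_j/D_{j+1}\leq\frac12$ for $j\geq 1$, we get
$$\kappa(y)\leq U_2(D_{j+1}+D_j)<U_1D_{j+1}+V_1D_j=\kappa(y_1).$$

(iii) By Theorem~\ref{mono} it remains to show that $N_{s+1}(n,r)<N_s(n,r)$ for large $n$. We have seen that $\kappa>0$. If $s$ is even then $N_{s+1}(n,r)=O(n^{j-1})$ by Lemma~\ref{lead}, and we are done.

Let $s=2h+1$. A permutation which moves $2h+2$ letters has the same $j$. It has at most $h+1$ non-trivial cycles, so by Lemma~\ref{lead} and Sperner's theorem its number $\kappa(y)$ is at most $\beta_{h+1}D_j$. Now
$$\beta_{h+1}D_j\leq 4\beta_{h-1}D_j\leq 2\beta_{h-1}D_{j+1}<U_1D_{j+1}\leq\kappa,$$
and this completes the proof. \dne

\end{document}
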